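# Polynuclear growth and the Toda lattice, one cell at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matetski, Quastel and Remenik proved that the multipoint distributions of polynuclear growth, from any upper semicontinuous initial condition, are Fredholm determinants governed by the non-Abelian 2D Toda equation. We give a short, self-contained proof. On a grid, adding one Bernoulli cell changes the kernel by a rank-one operator of mean zero. The determinant formula then follows from a finite induction and convergence of Riemann sums. The Toda equation follows by differentiating two linear systems.

## 1. The theorem

Let $h_0:\mathbb R\to\mathbb Z\cup\{-\infty\}$ be upper semicontinuous. In polynuclear growth (PNG), the height function starts from $h_0$ and evolves by $h\mapsto\sup_{|y-x|\le t}h(y)$. It is also raised by $1$ at each point of a rate $2$ space-time Poisson process. These points are called *nucleations*.

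We identify a space-time point $(t,x)$ with the interval $[a,b]=[x-t,x+t]$. The nucleations then have intensity $da\,db$, and $p$ lies in the backward light cone of $q$ exactly when $p\subseteq q$. Write $\bar h(p)=\max_p h_0$. Following the nucleations in time order gives the usual last passage description: $h(q)$ is the maximum of

$$\bar h(q)\quad\text{and}\quad k+\bar h(p_1),\quad\text{over all chains of nucleations }p_1\subsetneq\dots\subsetneq p_k\subseteq q.\tag{1}$$

Fix $t>0$ and $x_1<\dots<x_n$. For $r\in\mathbb Z^n$ put

$$q_i=[a_i,b_i]=[x_i-t,x_i+t],\qquad F_r=\mathbb P\big(h(q_i)\le r_i\text{ for all }i\big).$$

For an integer $k$, we write $r+k$ for $r+(k,\dots,k)$.

On $\ell^2(\mathbb Z)$ let $Sf(u)=f(u+1)$, and set

$$A=S+S^*,\qquad \Delta=A-2,\qquad \nabla=\tfrac12(S-S^*).$$

Consider the random walk $N$ with generator $\Delta$ and $N(a)=u$. Let $P^{\rm hit}_{a,b}(u,v)$ be the probability that $N(b)=v$ and that $N(y)\le h_0(y)$ for some $y\in[a,b]$. It is $0$ if $a>b$. Define

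$$K_{ij}=-\mathbf 1_{i<j}\,e^{(x_j-x_i)\Delta}+e^{-2t\nabla-t\Delta}\,P^{\rm hit}_{a_i,b_j}\,e^{2t\nabla-t\Delta}.$$

Write $\ell^2_{>m}=\ell^2(\mathbb Z_{>m})$, and let $K_r$ be the compression of $K$ to $\mathcal H_r=\bigoplus_i\ell^2_{>r_i}$. When $I-K_r$ is invertible, let $Q_r$ be the $n\times n$ matrix

$$(Q_r)_{ij}=\big((I-K_r)^{-1}\big)_{ij}(r_i+1,r_j+1).$$

These are the objects of [MQR], where each $\mathbb Z_{>r_i}$ is translated to $\mathbb Z_{>0}$. As in the computations there, put

$$\partial_\eta=\tfrac12\Big(\partial_t+\sum_i\partial_{x_i}\Big),\qquad \partial_\zeta=\tfrac12\Big(\partial_t-\sum_i\partial_{x_i}\Big).$$

**Theorem.**

**(A)** *For every $r\in\mathbb Z^n$, $F_r=\det(I-K_r)$.*

**(B)** *If $r_i\ge\bar h(q_i)$ for all $i$, then $I-K_r$ and $Q_r$ are invertible, and $\det Q_r=F_{r+1}/F_r$.*

**(C)** *If $r_i>\bar h(q_i)$ for all $i$, then the following derivatives exist and*

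$$\partial_\zeta\big(\partial_\eta Q_r\,Q_r^{-1}\big)+Q_rQ_{r-1}^{-1}-Q_{r+1}Q_r^{-1}=0.$$

### Previous work

Multipoint formulas for droplet and flat initial data are due to Prähofer and Spohn [PS] and to Borodin, Ferrari and Sasamoto [BFS]. The theorem above is due to Matetski, Quastel and Remenik [MQR, Theorems 2.1 and 2.3], with (A) restricted to $r_i\ge\bar h(q_i)$. They conjecture in their Section 4.5 that the determinant vanishes for all other $r$.

Theirs is the only proof I know in this generality. It computes the generator of PNG, its invariant measures and its adjoint. It then uses skew time reversal to verify a weak backward equation, treats the shock set, proves uniqueness, and approximates general initial data. The Toda equation comes from a separate resolvent computation.

Chen and Zhang [CZ] recently proved a half-space Pfaffian analogue of (A), for profiles with locally finitely many steps. They replace the weak backward equation by an integral one. They also prove the corresponding vanishing statement in their setting.

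For discrete models, hitting formulas have been obtained through determinantal processes and biorthogonalization [MQR21, MR, BLSZ, Ra]. A limit of such a formula is how (A) was first found. Rodriguez [Ro] gives a general method for deriving matrix equations from Fredholm formulas that are already known.

### What is new

The contribution is the proof. Its core is an identity for one lattice cell (Lemma 2), checked by inspecting a single matrix entry. A finite induction turns it into an exact lattice formula. One application of dominated convergence then handles the continuum kernel for arbitrary $h_0$.

The proof uses no generator of PNG, invariant measure, time reversal, Kolmogorov equation, uniqueness theorem, RSK correspondence or biorthogonalization. Beyond elementary probability and analysis, it needs only textbook properties of Fredholm determinants and the Fredholm index. It gives (A) for all $r$, and so proves the vanishing conjecture of [MQR] for all upper semicontinuous data.

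Several ideas are borrowed.

- The kernel, the use of triangularity, and the observation that nucleations act by rank-one perturbations come from [MQR].
- The lattice model is an inhomogeneous version of Seppäläinen's [Se].
- Induction by corner flips is familiar from proofs of the Burke property, as in [BCS].
- Section 5 adapts the classical wave function argument for the Toda hierarchy [UT, AFM].

## 2. Preliminaries

### Triangularity

Let $\chi_m$ be the projection onto $\ell^2_{>m}$, with $\chi_{-\infty}=I$. Call an absolutely convergent power series in $S$ *upper*, and one in $S^*$ *lower*. If $U$ is upper and $L$ is lower, then

$$\chi_mU=\chi_mU\chi_{m'},\qquad L\chi_m=\chi_{m'}L\chi_m\qquad(m'\le m).\tag{2}$$

### Hitting paths

Let $Z$ be the countable set of endpoints of components of the open sets $\{h_0<m\}$, $m\in\mathbb Z$.

**Lemma 1.** *Let $s<s'$ and $m\in\mathbb Z$. Whether $\bar h[s,s']\ge m$ holds is unaffected by sufficiently small displacements of those endpoints $s,s'$ that are not in $Z$.*

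*Proof.* If the inequality fails, then $[s,s']$ lies in the open set $\{h_0<m\}$. Suppose it holds. Either $h_0\ge m$ at an interior point, or $(s,s')\subseteq\{h_0<m\}$ and $h_0\ge m$ at an endpoint. In the latter case that endpoint belongs to $Z$. ∎

A path on $[a,b]$ with $k$ jumps consists of nearest-neighbour values $w_0,\dots,w_k$ and jump times $s_1<\dots<s_k$. Put $s_0=a$ and $s_{k+1}=b$. The walk gives this path probability $e^{-2(b-a)}ds_1\cdots ds_k$. By Lemma 1, for almost all jump times the path hits exactly when

$$w_l\le\bar h[s_l,s_{l+1}]\quad\text{for some }l.\tag{3}$$

Thus

$$H_{a,b}:=e^{2(b-a)}P^{\rm hit}_{a,b}=\sum_{k\ge0}H^{(k)}_{a,b},$$

where $H^{(k)}_{a,b}(u,v)$ is the total volume of the $k$-jump paths from $u$ to $v$ that satisfy (3). Such a path stays within distance $k$ of the value at which it hits, so

$$0\le H^{(k)}_{a,b}(u,v)\le\frac{(2(b-a))^k}{k!}\,\mathbf 1\{u,v\le\bar h[a,b]+k\}.\tag{4}$$

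Define

$$B_{ij}=e^{-2tS}H_{a_i,b_j}e^{-2tS^*},\qquad M_{ij}=\mathbf 1_{i\le j}\,e^{(x_j-x_i)A}-B_{ij}.\tag{5}$$

Then $(I-K)_{ij}=e^{2(x_i-x_j)}M_{ij}$. This is a conjugation by $\operatorname{diag}(e^{2(x_i-x_1)})$, which is constant along $\partial_\eta$ and $\partial_\zeta$. It does not affect the theorem. From now on we therefore replace $I-K_r$ by the compression $M_r$ of $M$ to $\mathcal H_r$, including in the definition of $Q_r$.

### Determinants

Call a bounded operator $J$ on $\mathcal H_r$ *unitriangular* if $J_{ii}=I$ and $J_{ij}=0$ for $i>j$. If $X-J$ is trace class for such a $J$, define

$$\det X=\det(J^{-1}X).$$

The choice of $J$ does not matter, since the identity plus a nilpotent trace class operator has determinant $1$. The standard properties of Fredholm determinants [Si, Chapter 3] carry over:

- $\det X\ne0$ if and only if $X$ is invertible.
- $\det(X+sR)$ is affine in $s$ if $R$ has rank at most one.
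- $\det(XY)=\det X\det Y$ if $Y-I$ is trace class.
- $\det X$ is continuous when $J$ varies in operator norm and $X-J$ in trace norm.

By (4), $B_{ij}(u,v)$ decays faster than exponentially as $\max(u,v)\to+\infty$. Its compression has summable entries and is therefore trace class. So $\det M_r$ is defined, with $J$ given by the first term of $M$ in (5).

This agrees with the determinant in [MQR], which is the Fredholm series in the principal minors of $K_r$. To see this, multiply each $(i,u;j,v)$ entry by $2^{iu-jv}$. This conjugation preserves principal minors and makes the entries of both $J-I$ and $M_r-J$ summable. Multiplicativity and $\det J=1$ then give the agreement.

## 3. An exact formula on a grid

Fix any $r\in\mathbb Z^n$. Fix a finite grid in $[a_1,b_n]$, of mesh $\varepsilon<1$, that contains all the $a_i$ and $b_i$. Write $y^-$ and $y^+$ for the neighbours of a grid point $y$.

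### The lattice model

A *vertex* is an interval $[a,b]$ with endpoints $a\le b$ in the grid. It is *initial* if it has the form $[y,y]$ or $[y,y^+]$. For any other vertex $p=[a,b]$, put

$$p'=[a,b^-],\qquad p^\circ=[a^+,b^-],\qquad p''=[a^+,b].$$

In the $(a,b)$ plane, these three vertices and $p$ are the corners of a rectangle, the *cell* of $p$. Its side lengths are $\alpha=a^+-a$ and $\beta=b-b^-$.

Let the $\xi_p$ be independent Bernoulli variables, with mean equal to the area $\alpha\beta$ of the cell. Define heights by $g=\bar h$ on initial vertices and

$$g(p)=\max\{g(p'),\ g(p''),\ g(p^\circ)+\xi_p\}\tag{6}$$

on the others. Then $g$ is nondecreasing under inclusion.

For each vertex define the operator

$$G([a,b])=\prod_{y<a}\big(I+(y^+-y)S^*\big)\prod_{y<b}\big(I+(y^+-y)S\big),$$

with products over grid points. These operators are invertible and commute. Put

$$T(p,z)=G(p)^{-1}G(z),\qquad P(z)=G(z)\,\chi_{g(z)}\,G(z)^{-1}.$$

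The operator $T(p,z)$ is upper if $p$ and $z$ have the same left endpoint. It is lower if they have the same right endpoint.

**Lemma 2 (one cell).** *For every non-initial vertex $p$,*

$$P(p')\,\big[P(p)-P(p^\circ)\big]\,P(p'')=(\mathbb E\xi_p-\xi_p)\,R,$$

*where $R$ has rank at most one and depends on the randomness only through $g(p')$, $g(p^\circ)$ and $g(p'')$.*

*Proof.* Call these three heights $m',m,m''$, so that $m',m''\ge m$. Let $U=I+\beta S$ and $L=I+\alpha S^*$. The left side equals $G(p')\chi_{m'}\,C\,\chi_{m''}G(p'')^{-1}$, where, because $UL=LU$,

$$C=U\chi_{g(p)}L-L\chi_mU=L(I-\chi_m)U-U(I-\chi_{g(p)})L.$$

Consider an entry $(u,v)$ of the last expression with $u>m'$ and $v>m''$.

In the first term, the intermediate index $w$ satisfies $\max(u,v)-1\le w\le m$. This forces $u=v=m+1$, and then the entry is $\alpha\beta$.

In the second term, $\max(u,v)\le w\le g(p)$. By (6), this forces $\xi_p=1$ and $u=v=w=m+1$, and then the entry is $1$.

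Hence $C(u,v)=(\alpha\beta-\xi_p)\mathbf 1_{u=v=m+1}$ on these entries. If $m=-\infty$, they all vanish. ∎

### Fronts and their kernels

A *front* $\gamma$ is a sequence of vertices from $[a_1,a_1]$ to $[b_n,b_n]$ in which each step moves one endpoint to the next grid point on its right. The initial vertices form a front

$$\gamma_0:\quad\dots,\ [y,y],\ [y,y^+],\ [y^+,y^+],\ \dots$$

For a front $\gamma$, let $\Theta_{ij}$ be the product of the $P(z)$ over all $z\in\gamma$ with $z\subseteq[a_i,b_j]$, written from left to right in the order of $\gamma$. An empty product is $I$. Define an operator on $\mathcal H_r$ by

$$M^\gamma_{ij}=\Lambda_i\big(\Theta_{ij}-\mathbf 1_{i>j}I\big)V_j,\qquad\text{where}\quad\Lambda_i=\chi_{r_i}G(q_i)^{-1},\quad V_j=G(q_j)\chi_{r_j}.$$

From (2) we get two *absorption rules*:

$$\begin{aligned}\Lambda_iP(z)&=\Lambda_i&&\text{if $z$ has left endpoint $a_i$ and }g(z)\le r_i,\\ P(z)V_j&=V_j&&\text{if $z$ has right endpoint $b_j$ and }g(z)\le r_j.\end{aligned}\tag{7}$$

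Write $\equiv$ for equality modulo finite rank operators. Modulo finite rank, each $\chi_m$ commutes with $S$ and $S^*$, and hence with every $G(z)^{\pm1}$. Also $\chi_m\chi_{r_j}\equiv\chi_{r_j}$. It follows that

$$P(z)V_j\equiv V_j,\qquad M^\gamma_{ij}\equiv\mathbf 1_{i\le j}\,\Lambda_iV_j.\tag{8}$$

Since $\Lambda_iV_i=\chi_{r_i}$, the determinant of $M^\gamma$ is defined.

Call $\gamma$ *good* if $g(z)\le r_k$ for all $z\in\gamma$ and all $k$ with $z\subseteq q_k$.

**Lemma 3 (one flip).** *Let $p\subseteq q_k$ be a non-initial vertex, and let $\gamma$ be a good front containing $p',p^\circ,p''$. Let $\tilde\gamma$ be the front obtained by replacing $p^\circ$ with $p$. Then*

$$M^{\tilde\gamma}-M^\gamma=(\mathbb E\xi_p-\xi_p)\,\tilde R,$$

*where $\tilde R$ has rank at most one and is determined by the heights on $\gamma$.*

*Proof.* Write $p=[a,b]$. The vertices $p',p^\circ,p''$ are necessarily consecutive on $\gamma$.

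Suppose first that $a_i\le a$ and $b\le b_j$. By Lemma 2, the $(i,j)$ block changes by $(\mathbb E\xi_p-\xi_p)X_iRY_j$. Here $X_i$ is $\Lambda_i$ times the product of the $P(z)$ over vertices before $p'$ with left endpoint at least $a_i$. Likewise, $Y_j$ is the product over vertices after $p''$ with right endpoint at most $b_j$, times $V_j$. So $X_i$ does not depend on $j$, and $Y_j$ does not depend on $i$.

No other block changes. This is clear if $[a_i,b_j]$ does not contain $p^\circ$. If it contains $p^\circ$ but not $p$, then $a^+=a_i$ or $b^-=b_j$.

Suppose $a^+=a_i$. The flip then deletes the first factor $P(p^\circ)$ of $\Theta_{ij}$. Since $a_k\le a<a_i$, we have $k<i$, so $b\le b_k<b_i$ and $p^\circ\subseteq q_i$. As $\gamma$ is good, $g(p^\circ)\le r_i$, and by (7) the deletion has no effect. The case $b^-=b_j$ is symmetric.

Set $X_i=0$ for $a_i>a$ and $Y_j=0$ for $b_j<b$. Then $\tilde R=(X_iRY_j)_{i,j}$ has rank at most one. ∎

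**Lemma 4 (vanishing).** *If $\gamma$ is not good, then $\det M^\gamma=0$.*

*Proof.* Choose $z\in\gamma$ and $k$ with $z\subseteq q_k$ and $m:=g(z)>r_k$. For $i\le k\le j$, the product $\Theta_{ij}$ contains $P(z)$. Cutting it there gives

$$M^\gamma_{ij}=X_iY_j,\qquad Y_j=G(z)^{-1}P(z)\cdots V_j,$$

with $X_i$ independent of $j$ and $Y_j$ independent of $i$. The range of $Y_j$ lies in $\ell^2_{>m}$.

Take $(M^\gamma_{ij})_{i,j\ge k}$ and replace its first block row by $(Y_j)_{j\ge k}$. This gives an operator

$$\Phi:\ \bigoplus_{j\ge k}\ell^2_{>r_j}\longrightarrow\ell^2_{>m}\oplus\bigoplus_{i>k}\ell^2_{>r_i}.$$

By (8), modulo finite rank $\Phi$ is block upper triangular, with diagonal blocks $\chi_mT(z,q_k)\chi_{r_k},I,\dots,I$.

Write $T(z,q_k)=UL$ with $U^{\pm1}$ upper and $L^{\pm1}$ lower. By (2), the first diagonal block equals $(\chi_mU\chi_m)(\chi_{r_k}L\chi_{r_k})$, and these two factors are invertible on $\ell^2_{>m}$ and $\ell^2_{>r_k}$ respectively. So the block has the same Fredholm index as the restriction map $\ell^2_{>r_k}\to\ell^2_{>m}$, namely $m-r_k$.

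Thus $\Phi$ has positive index, and $\Phi f=0$ for some $f\ne0$. Extend $f$ by $f_j=0$ for $j<k$. For $i\le k$ we have $(M^\gamma f)_i=X_i\sum_{j\ge k}Y_jf_j=0$. For $i>k$ we have $(M^\gamma f)_i=(\Phi f)_i=0$. So $M^\gamma$ is not invertible. ∎

**Proposition 5.** $\ \det M^{\gamma_0}=\mathbb P\big(g(q_i)\le r_i\text{ for all }i\big)$.

*Proof.* List the non-initial vertices contained in at least one $q_k$, in order of nondecreasing length. Starting from $\gamma_0$, insert them one at a time, each $p$ replacing $p^\circ$.

When it is the turn of $p$, the vertices $p',p^\circ,p''$ are on the current front. Indeed, each is initial or was inserted earlier, and each can be removed only by $p$ or by a vertex strictly containing $p$. We obtain a deterministic sequence of fronts $\gamma_0,\dots,\gamma_\nu$.

Let $D_s=\det M^{\gamma_s}$, and let $E_s$ be the event that $\gamma_0,\dots,\gamma_s$ are all good. The variable $\xi_p$ used in step $s+1$ is independent of the heights on these fronts. Therefore

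$$\mathbb E[D_{s+1}\mathbf 1_{E_{s+1}}]=\mathbb E[D_{s+1}\mathbf 1_{E_s}]=\mathbb E[D_s\mathbf 1_{E_s}].$$

The first equality is Lemma 4. The second follows from Lemma 3, because the determinant is affine along rank-one directions. All these expectations are finite sums. Lemma 4 also gives $D_0=D_0\mathbf 1_{E_0}$, so

$$D_0=\mathbb E[D_\nu\mathbf 1_{E_\nu}].$$

Every $q_i$ lies on $\gamma_\nu$, since no $q_k$ strictly contains it. By monotonicity of $g$, it follows that $E_\nu=\{g(q_i)\le r_i\text{ for all }i\}$. It remains to show that $D_\nu=1$ on this event.

Let $i\ge j$, so that $[a_i,b_j]=q_i\cap q_j$. A vertex of $\gamma_\nu$ inside this interval has left endpoint $a_i$ or right endpoint $b_j$, since otherwise it would have been replaced. Vertices of the first kind form an initial segment of the product $\Theta_{ij}$, and those of the second kind form a final segment. On $E_\nu$, all of them are absorbed by (7), so $\Lambda_i\Theta_{ij}V_j=\Lambda_iV_j$. Hence $M^{\gamma_\nu}$ is unitriangular and $D_\nu=1$. ∎

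## 4. Proof of (A)

Apply Proposition 5 along a sequence of grids with $\varepsilon\to0$.

### The probabilities converge

Unrolling (6) shows that $g(q)$ is the maximum of $\bar h(q)$ and of $k+\bar h(p_1^\circ)$, taken over vertices $p_1,\dots,p_k\subseteq q$ with $\xi_{p_l}=1$ and $p_l\subseteq p_{l+1}^\circ$.

Poisson and Bernoulli variables with the same mean $\lambda$ can be coupled to differ with probability at most $\lambda^2$. Each cell has area at most $\varepsilon^2$, and the cells cover the triangle $\{a_1\le a<b\le b_n\}$ except for an area $O(\varepsilon)$. So we can couple the $\xi_p$ to the nucleations in such a way that, with probability $1-O(\varepsilon)$, every nucleation in the triangle lies in a cell and every $\xi_p$ equals the number of nucleations in its cell.

Almost surely, the triangle contains finitely many nucleations, and their endpoints are distinct and avoid $Z$ and all the grids. For small $\varepsilon$, on the coupling event, the lattice chains therefore correspond exactly to the chains in (1). By Lemma 1, rounding the innermost nucleation $p_1$ to the grid does not affect the condition $k+\bar h(p_1)\le r_i$. Hence

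$$\mathbb P\big(g(q_i)\le r_i\text{ for all }i\big)\longrightarrow F_r.$$

### The determinants converge

Along $\gamma_0$, the operators $T$ between consecutive vertices are alternately $I+(y^+-y)S$ and $I+(y^+-y)S^*$. They describe a walk that, in each gap $[y,y^+]$, may jump up and then may jump down. Each jump has weight $y^+-y$.

Let $H^\varepsilon_{a,b}(u,v)$ be the total weight of such paths from the value $u$ at $[a,a]$ to the value $v$ at $[b,b]$ whose value at some vertex $z$ is at most $\bar h(z)$. Set it to $0$ if $a>b$. The projections in $\Theta_{ij}$ remove exactly these paths, so

$$M^{\gamma_0}_{ij}=\chi_{r_i}\Big(\mathbf 1_{i\le j}\,T(q_i,q_j)-T(q_i,[a_i,a_i])\,H^\varepsilon_{a_i,b_j}\,T([b_j,b_j],q_j)\Big)\chi_{r_j}.$$

The three operators $T$ converge in norm to $e^{(x_j-x_i)A}$, $e^{-2tS}$ and $e^{-2tS^*}$. The second is upper and the third is lower. By (2) and (5), it suffices to show that

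$$\chi_{r_i}H^\varepsilon_{a,b}\chi_{r_j}\longrightarrow\chi_{r_i}H_{a,b}\chi_{r_j}\quad\text{in trace norm},\tag{9}$$

where $a=a_i\le b=b_j$.

Fix the successive values $w_0,\dots,w_k$ of a path. Write the weight of its $l$th jump as the integral of $ds_l$ over the gap in which it occurs. The contribution of these values to $H^\varepsilon_{a,b}$ is then the volume of a subset of $[a,b]^k$.

Take distinct $s_1,\dots,s_k$ outside $Z$ and all the grids. For small $\varepsilon$ they lie in distinct gaps. The point $(s_1,\dots,s_k)$ then belongs to the subset exactly when $s_1<\dots<s_k$ and $w_l\le\bar h(I_l)$ for some $l$. Here $I_l$ is the union of the vertices visited while the path holds its $l$th value.

The interval $I_l$ is $[s_l,s_{l+1}]$, with endpoints other than $a$ and $b$ displaced by at most $\varepsilon$. By Lemma 1, the hitting condition becomes (3) for small $\varepsilon$. So the volumes converge.

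The bound (4) also holds for the $k$-jump part of $H^\varepsilon_{a,b}$. Indeed, the total weight of $k$-jump paths from a given value is the $k$th elementary symmetric function of positive numbers with sum $2(b-a)$, so it is at most $(2(b-a))^k/k!$. The right side of (4) is summable over $k\ge0$, $u>r_i$ and $v>r_j$.

Dominated convergence now gives convergence of the entries in $\ell^1$, which implies (9). Thus $\det M^{\gamma_0}\to\det M_r$, proving (A). ∎

## 5. The Toda equation

### Proof of (B)

Suppose $r_i\ge\bar h(q_i)$ for all $i$. With positive probability no nucleation is contained in $[a_1,b_n]$, so $F_r>0$. By (A), $M_r$ is invertible.

Split off the $n$ coordinates $(i,r_i+1)$, so that $\mathcal H_r=\mathbb C^n\oplus\mathcal H_{r+1}$. Using the first block column of $M_r^{-1}$, we get

$$M_r\begin{pmatrix}Q_r&0\\ *&I\end{pmatrix}=\begin{pmatrix}I&*\\0&M_{r+1}\end{pmatrix}.$$

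Taking determinants gives $F_r\det Q_r=F_{r+1}>0$. ∎

### Proof of (C)

Assume $r_i>\bar h(q_i)$ for all $i$. By upper semicontinuity, this remains true in a neighbourhood of $(t,x_1,\dots,x_n)$.

Regard $M$ as a matrix indexed by $u,v\in\mathbb Z$, with $n\times n$ entries

$$\mathcal M(u,v)=\big(M_{ij}(r_i+1+u,\ r_j+1+v)\big)_{i,j}.$$

Its compression $\mathcal M_k$ to $u,v\ge k$ is $M_{r+k}$. By (B), both $\mathcal M_k$ and $Q_{r+k}=\mathcal M_k^{-1}(k,k)$ are invertible for $k\ge-1$.

**Lemma 6.** *With derivatives taken in operator norm,*

$$\begin{aligned}\partial_\zeta\mathcal M&=S^*\mathcal M-\mathcal MS^*&&\text{on the rows }u\ge0,\\ \partial_\eta\mathcal M&=\mathcal MS-S\mathcal M&&\text{on the columns }v\ge0.\end{aligned}$$

*Proof.* Let $m=r_i-1$. Then $h_0\le m$ on an open interval around $a_i$. A path that starts above $m$ cannot hit in this interval before its first jump. For $a<a'$ in the interval and any $b$, decomposing at the first jump gives, entrywise,

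$$\chi_mH_{a,b}=\chi_mH_{a',b}+\int_a^{a'}\chi_mAH_{s,b}\,ds.$$

This includes the case $b<a'$, because $H_{s,b}=0$ for $s>b$.

Since $\|H_{s,b}\|\le e^{2|b-s|}$, the map $a\mapsto\chi_mH_{a,b}$ is norm continuous. Now multiply the identity by $\chi_{r_i}$. As $\chi_{r_i}A=\chi_{r_i}A\chi_m$, the integrand becomes norm continuous. Hence

$$\partial_a\,\chi_{r_i}H_{a,b}=-\chi_{r_i}AH_{a,b}\quad\text{in norm.}$$

Along $\partial_\zeta$, the quantity $2t$ increases and $a_i$ decreases at unit speed, while $b_j$ and $x_j-x_i$ are fixed. By (2) and (5),

$$\partial_\zeta\,\chi_{r_i}B_{ij}=\chi_{r_i}\big(-SB_{ij}+AB_{ij}-B_{ij}S^*\big)=\chi_{r_i}\big(S^*B_{ij}-B_{ij}S^*\big).$$

The other term of $M_{ij}$ is constant and commutes with $S$ and $S^*$. This proves the first identity.

Decomposing at the last jump gives, in the same way, $\partial_bH_{a,b}\chi_{r_j}=H_{a,b}A\chi_{r_j}$ near $b_j$. Along $\partial_\eta$, both $2t$ and $b_j$ increase at unit speed and $a_i$ is fixed. So

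$$\partial_\eta B_{ij}\chi_{r_j}=\big(-SB_{ij}+B_{ij}A-B_{ij}S^*\big)\chi_{r_j},$$

which gives the second identity. ∎

For $k\ge-1$, let $\rho_k=\mathcal M_k^{-1}(\cdot,k)$, extended by zero to $u<k$. Put

$$\psi_k=\rho_kQ_{r+k}^{-1},\qquad W_k=\psi_k(k+1).$$

Then $\psi_k(k)=I$, $(\mathcal M\psi_k)(k)=Q_{r+k}^{-1}$, and $(\mathcal M\psi_k)(u)=0$ for $u>k$.

Let $f$ be any square-summable sequence of $n\times n$ matrices with $f(u)=0$ for $u<k$ and $(\mathcal Mf)(u)=0$ for $u>k$. Invertibility of $\mathcal M_k$ gives $f=\rho_k\cdot(\mathcal Mf)(k)$, so

$$f(k)=Q_{r+k}\,(\mathcal Mf)(k),\qquad f(k+1)=W_k\,f(k).\tag{10}$$

We use this twice.

**The $\zeta$ derivative.** On $u>k$ we have $\psi_k=-\mathcal M_{k+1}^{-1}\mathcal M(\cdot,k)$. This involves only rows $u\ge0$, so $\psi_k$ is differentiable in $\zeta$.

Let $f=\partial_\zeta\psi_k-S^*\psi_k$. It vanishes for $u\le k$, and $f(k+1)=\partial_\zeta W_k-I$. Differentiating $(\mathcal M\psi_k)(u)=0$ with Lemma 6 gives

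$$(\mathcal Mf)(u)=-(\mathcal M\psi_k)(u-1)=-\mathbf 1_{u=k+1}\,Q_{r+k}^{-1}\qquad(u>k).$$

The first identity of (10), at level $k+1$, now gives

$$\partial_\zeta W_k=I-Q_{r+k+1}Q_{r+k}^{-1}\qquad(k\ge-1).\tag{11}$$

**The $\eta$ derivative.** The sequence $\rho_0$ involves only columns $v\ge0$, so it is differentiable in $\eta$.

Let $f=\partial_\eta\rho_0+S\rho_0$. It vanishes for $u<-1$, and

$$f(-1)=Q_r,\qquad f(0)=\partial_\eta Q_r+W_0Q_r.$$

For $u\ge0$ we have $(\mathcal M\rho_0)(u)=\mathbf 1_{u=0}I$. Differentiating gives $(\mathcal Mf)(u)=(\mathcal M\rho_0)(u+1)=0$ for these $u$. The second identity of (10), at level $-1$, gives

$$\partial_\eta Q_r\,Q_r^{-1}=W_{-1}-W_0.\tag{12}$$

Apply $\partial_\zeta$ to (12) and use (11):

$$\partial_\zeta\big(\partial_\eta Q_r\,Q_r^{-1}\big)=Q_{r+1}Q_r^{-1}-Q_rQ_{r-1}^{-1}.$$

This proves (C) and completes the proof of the theorem. ∎

**Remark (the scalar equation).** Let $n=1$. Summing (12) over the levels $r,\dots,r+k$ and using (B) gives

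$$\partial_\eta\log(F_{r+k+1}/F_r)=W_{-1}-W_k.$$

By (4), $F_{r+k}\to1$ and $W_k\to0$ locally uniformly as $k\to\infty$. Hence $\partial_\eta\log F_r=-W_{-1}$. Then (11) gives the scalar 2D Toda equation of [MQR, Corollary 2.2]:

$$\partial_\zeta\partial_\eta\log F_r=\frac{F_{r+1}F_{r-1}}{F_r^2}-1.$$
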